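\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcU}{\mathcal{U}}

\title{A short proof of the $p$-adic analogue of Siegel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe, Dittmann and Fehm showed that, for each prime $p$, the
$p$-Pythagoras numbers of all number fields have a common bound.
We give a short proof of this theorem and of its version for primes of
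arbitrary relative type. Central simple algebras and the model theory of
$p$-adically closed fields are replaced by the Hasse--Minkowski theorem for
one ternary form, with coefficients chosen in an ultraproduct.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Euler and Lagrange, four squares suffice to represent any
positive rational number. The {\bf Pythagoras number} $\pi(F)$ measures the
same phenomenon in an arbitrary field $F$: it is the least number of squares
that suffices to write every sum of squares in $F$. For number fields there
is a bound which does not depend on the field \cite{Sie21}:

\begin{theorem}[Siegel]
The Pythagoras number of a number field is at most $4$.
\end{theorem}

In the $p$-adic theory, orderings give way to $p$-valuations, and squares to
values of the Kochen operator. This led Anscombe, Dittmann and Fehm to the
{\bf $p$-Pythagoras number} $\pi_p(F)$, recalled in Section~\ref{sec:def},
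and to the following result \cite[Theorem 1.2]{ADF}:

\begin{theorem}[Anscombe--Dittmann--Fehm]\label{thm:intro}
For each prime number $p$, the numbers $\pi_p(L)$, where $L$ runs through
all number fields, are bounded by some $N_p\in\mathbb{N}$.
\end{theorem}

Their proof treats the more general $(\mfp,\tau)$-Pythagoras number, where
$\tau=(e,f)$, and goes back to Dittmann's thesis \cite{thesis}. It constructs
one diophantine definition of the relevant holomorphy ring which is valid in
all number fields. The construction takes two central simple algebras of
prime degree $\ell>ef$ with prescribed Hasse invariants, and relies on the
local and global computation in \cite{Dit18} of the traces of their elements
of norm one. The model theory of $p$-adically closed fields is then used to
pass to arbitrary fields, and the compactness theorem gives the bound.

We use compactness at the start instead. A sequence of counterexamples yields
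a single $p$-valuation on an ultraproduct of number fields, and we are free
to choose a quadratic form \emph{after} this valuation is known. One ternary
form then serves, whatever $p$ and $\tau$ are, and there is no need to
prescribe the places at which it is anisotropic. The form shows that the
valuation is non-negative on the ultraproduct of the rings of integers
(Section~\ref{sec:ultra}), and the Chinese Remainder Theorem turns this into
a contradiction (Section~\ref{sec:main}). The outcome is
Theorem~\ref{thm:main}, which is the general statement
\cite[Theorem 4.9]{ADF} and contains Theorem~\ref{thm:intro}. As in
\cite{ADF}, the bound is not explicit.

Several ideas are borrowed. Ternary equations of the shape \eqref{eq:robinson}
were introduced by Julia Robinson to detect integrality \cite{Rob49,Rob59};
see \cite{Poo09} and \cite[Section 4]{Daa24} for later forms of her method.
Valuations on ultraproducts of global fields are already studied in
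\cite{thesis}, which we know only from its abstract and from \cite{ADF}. The
element $z$ and the exponent $e+1$ in Lemma~\ref{lem:bezout} are adapted from
the proof of \cite[Proposition 4.8]{ADF}.

\section{The \texorpdfstring{$(\mfp,\tau)$}{(p,tau)}-Pythagoras number}
\label{sec:def}

\subsection{\texorpdfstring{$p$}{p}-valuations}

Let $F$ be a field of characteristic zero. By a {\bf $p$-valuation} on $F$ we
mean a valuation $v$ whose residue field is finite of characteristic $p$ and
which takes only finitely many values in $(0,v(p)]$. Its value group has a
least positive element, written $1$. This element generates a convex subgroup
$\mathbb{Z}$, which contains the values of the non-zero rational numbers. A
prolongation of $v$ to a quadratic extension is again a $p$-valuation, since
the residue degree and the ramification index are at most $2$. An equivalence
class $\mfP$ of $p$-valuations is called a {\bf prime}; we write $v_\mfP$ for
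the valuation and $\mcO_\mfP$ for its ring. The ring of integers of a number
field $L$ is denoted by $\mcO_L$.

Throughout, $K$ is a number field, $\mfp$ is a prime of $K$ whose residue
field has $q$ elements, $t\in\mcO_K$ is a uniformizer of $\mfp$, and
$\tau=(e,f)$ is a pair of positive integers. For an extension $F/K$, let
$\mcS_\mfp^\tau(F)$ consist of the primes $\mfP$ of $F$ above $\mfp$ such
that $v_\mfP(t)\leq e$ and the residue field of $\mfP$ embeds into
$\mathbb{F}_{q^f}$. These are the primes of {\bf relative type at most
$\tau$}. Their {\bf holomorphy ring} is
\[
 R_\mfp^\tau(F):=\{x\in F\mid v_\mfP(x)\geq0
 \text{ for all }\mfP\in\mcS_\mfp^\tau(F)\}.
\]

\subsection{The \texorpdfstring{$(\mfp,\tau)$}{(p,tau)}-Pythagoras number}

Consider the {\bf Kochen operator}
\[
 \gamma(X):=\frac1t\bigg(\frac{X^{q^f}-X}{(X^{q^f}-X)^2-1}\bigg)^{e},
\]
and let $\gamma(F)$ be the set of its values on $F$ away from the poles. The
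classical theorem of Kochen and Roquette \cite[Corollary 6.9]{PR84} states
that, for every extension $F/K$, the ring $R_\mfp^\tau(F)$ is the integral
closure in $F$ of
\[
 \Big\{\frac{a}{1+tb}\;\Big|\;a,b\in\mcO_\mfp[\gamma(F)],\ 1+tb\neq0\Big\}.
\]
This is the counterpart of the theorem that totally positive elements are
sums of squares, and it likewise gives no bound on the size of a
representation.

To measure that size, let $\mathcal{P}_n$ be the finite set of polynomials in
$\mcO_\mfp[X_1,\dots,X_n]$ whose degree and (affine) height do not exceed
$n$. Let $R_{\mfp,n}^\tau(F)$ be the set of zeros in $F$ of monic polynomials
of degree at most $n$ in which every non-leading coefficient has the form
$a/(1+tb)$, with $a$ and $b$ values of members of $\mathcal{P}_n$ on
$\gamma(F)^n$. The {\bf $(\mfp,\tau)$-Pythagoras number} of $F$ is
\[
 \pi_\mfp^\tau(F):=\inf\{n\in\mathbb{N}\mid
 R_{\mfp,n}^\tau(F)=R_\mfp^\tau(F)\}\in\mathbb{N}\cup\{\infty\},
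\]
and $\pi_p(F)$ is the case $K=\mathbb{Q}$, $\mfp=t=p$, $\tau=(1,1)$.

We shall use only two properties of these sets. The first is the theorem of
Kochen and Roquette, and the second holds because $\mathcal{P}_n$ is finite.
\begin{enumerate}
\item[(R1)] For every $F/K$, the sets $R_{\mfp,n}^\tau(F)$ increase with $n$,
and their union is $R_\mfp^\tau(F)$.
\item[(R2)] For every $n$, one formula in the language of rings with
parameters from $K$ defines $R_{\mfp,n}^\tau(F)$ in all extensions $F/K$.
\end{enumerate}
Our proof therefore applies to every way of measuring representations which
satisfies (R1) and (R2). Remark~\ref{rem:convention} compares the convention
above with the exact wording of \cite{ADF}.

\section{Ultraproducts of number fields}
\label{sec:ultra}

The Hasse--Minkowski theorem \cite[\S66]{OMe} says that a non-degenerate
quadratic form over a number field $L$ represents $c\in L^\times$ as soon as
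it does so over every completion of $L$. To verify the local conditions we
use three elementary facts \cite[\S42, \S63]{OMe}. In the last two, $(E,w)$
is a non-archimedean local field of characteristic zero.
\begin{enumerate}
\item[(Q1)] A non-degenerate isotropic form represents every element of the
field.
\item[(Q2)] If $u\in E$ and $w(u)>0$, then $1+4u$ is a square in $E$.
\item[(Q3)] If $w(2)=0$, then a diagonal ternary form over $E$ with unit
coefficients is isotropic.
\end{enumerate}

The coefficients in the next lemma are chosen so that each of them is a local
square wherever it fails to be integral. For this reason no hypothesis on $r$
and $s$ is needed.

\begin{lemma}\label{lem:robinson}
Let $L$ be a number field without real places, let $r,s\in L$, and put
$a=r^2-4$ and $b=s^2-4$. For every $x\in\mcO_L$ there are $y_1,y_2,y_3\in L$
with
\begin{equation}\label{eq:robinson}
 y_1^2-ay_2^2-by_3^2=1-16abx^2.
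\end{equation}
\end{lemma}

\begin{proof}
The claim is clear if the right-hand side is $0$ or $1$, so assume that it is
neither. Then $ab\neq0$, and by Hasse--Minkowski it suffices to solve
\eqref{eq:robinson} in the completion $L_w$ at each finite place $w$.

If $w(r)<0$, then $a=r^2(1-4r^{-2})$ is a square in $L_w$ by (Q2). The form
on the left is then isotropic, and (Q1) applies. The case $w(s)<0$ is the
same. We may thus assume that $w(a)\geq0$ and $w(b)\geq0$. If $w(2ab)=0$,
apply (Q3) and (Q1). If $w(2ab)>0$, then $w(4abx^2)>0$, so the right-hand
side is a square by (Q2), and there is a solution with $y_2=y_3=0$.
\end{proof}

\begin{proposition}\label{prp:integers}
Let $(L_n)_{n\in\mathbb{N}}$ be number fields and let $\mcU$ be an
ultrafilter on $\mathbb{N}$. Every $p$-valuation $v$ on the field
$F=\prod_nL_n/\mcU$ is non-negative on the subring
$A=\prod_n\mcO_{L_n}/\mcU$.
\end{proposition}

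\begin{proof}
Replacing each $L_n$ by $L_n(\sqrt{-1})$, and $v$ by a prolongation to
$F(\sqrt{-1})$, we may assume that no $L_n$ has a real place.

The residue field $k$ of $v$ is finite, so the map $k^\times\to k$,
$u\mapsto u+u^{-1}$, is not surjective. Let $r\in F$ lift an element outside
its image. The form $H(X,Y)=X^2-rXY+Y^2$ then has no non-trivial zero over
$k$, whence $v(H(y,z))=2\min\{v(y),v(z)\}$ for $y,z\in F$. With $a=r^2-4$ we
have $y^2-az^2=H(y+rz,2z)$, and so
\begin{equation}\label{eq:even}
 v(y^2-az^2)=2\min\{v(y+rz),v(2z)\}\qquad\text{for all }y,z\in F.
\end{equation}
Next take $\varpi\in F$ with $v(\varpi)=1$, and put $s=2+4\varpi$ and
$b=s^2-4=16\varpi(1+\varpi)$. Then $v(b)=4v(2)+1$ is not divisible by $2$ in
the value group.

Let $x\in A$. Applying Lemma~\ref{lem:robinson} in each $L_n$, we find
$y_1,y_2,y_3\in F$ with
\[
 \big(y_1^2-ay_2^2\big)-b\big(y_3^2-a(4x)^2\big)=1.
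\]
If the second term had negative value, the first would have the same value.
But by \eqref{eq:even} the value of the first would be divisible by $2$, and
that of the second would not. Hence, using \eqref{eq:even} once more,
\[
 0\leq v(b)+v\big(y_3^2-a(4x)^2\big)\leq v(b)+2v(8x)=10v(2)+1+2v(x).
\]
Thus $v$ is bounded below on $A$ by the integer $-5v(2)$. An element $x\in A$
with $v(x)<0$ would satisfy $v(x^m)\leq-m$ for all $m\in\mathbb{N}$, which
contradicts this bound.
\end{proof}

\section{The \texorpdfstring{$(\mfp,\tau)$}{(p,tau)}-Pythagoras number of
number fields}
\label{sec:main}

Fix generators $d_1,d_2$ of the prime ideal of $\mcO_K$ belonging to $\mfp$.
In a number field, membership in the holomorphy ring is witnessed by one
equation in algebraic integers.

\begin{lemma}\label{lem:bezout}
Let $L\supseteq K$ be a number field and let $0\neq x\in R_\mfp^\tau(L)$.
There are $z,c_1,\dots,c_4\in\mcO_L$ with
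\begin{equation}\label{eq:bezout}
 1=c_1d_1+c_2d_2+c_3x^{-1}+c_4t^{-1}(z^{q^f}-z)^{e+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the finite set of primes of $L$ above $\mfp$ which do not belong
to $\mcS_\mfp^\tau(L)$. By the Chinese Remainder Theorem we can choose
$z\in\mcO_L$ subject to the following condition at each $\mfQ\in T$. If
$v_\mfQ(t)\geq e+1$, we require $v_\mfQ(z)=1$, so that
$v_\mfQ(z^{q^f}-z)=1$. Otherwise the residue field of $\mfQ$ does not embed
into $\mathbb{F}_{q^f}$, and we require $v_\mfQ(z^{q^f}-z)=0$. In both cases
$u:=t^{-1}(z^{q^f}-z)^{e+1}$ satisfies $v_\mfQ(u)\leq0$.

At every prime of $L$, one of $d_1,d_2,x^{-1},u$ now has non-positive value:
$d_1$ or $d_2$ at the primes not above $\mfp$, $x^{-1}$ at those in
$\mcS_\mfp^\tau(L)$, and $u$ at those in $T$. So the fractional ideal
generated by these four elements contains $1$.
\end{proof}

\begin{theorem}\label{thm:main}
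Given $K$, $\mfp$ and $\tau$, some $N\in\mathbb{N}$ satisfies
$\pi_\mfp^\tau(L)\leq N$ for all number fields $L\supseteq K$.
\end{theorem}

\begin{proof}
Suppose not. For each $n$ choose a number field $L_n\supseteq K$ and
$x_n\in R_\mfp^\tau(L_n)\setminus R_{\mfp,n}^\tau(L_n)$. Take a non-principal
ultrafilter on $\mathbb{N}$, form $F\supseteq K$ and $A$ as in
Proposition~\ref{prp:integers}, and let $x\in F$ be the class of $(x_n)_n$.

For fixed $m$ we have $x_n\notin R_{\mfp,m}^\tau(L_n)$ whenever $n\geq m$, so
$x\notin R_{\mfp,m}^\tau(F)$ by (R2) and \L o\'s's theorem. By (R1) it
follows that $x\notin R_\mfp^\tau(F)$, that is, $v_\mfP(x)<0$ for some
$\mfP\in\mcS_\mfp^\tau(F)$.

In particular $x_n\neq0$ for almost all $n$, and Lemma~\ref{lem:bezout}
provides $z,c_1,\dots,c_4\in A$ for which \eqref{eq:bezout} holds in $F$.
These five elements lie in $\mcO_\mfP$ by Proposition~\ref{prp:integers}.
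Since $\mfP$ lies above $\mfp$ and has relative type at most $\tau$, we have
\[
 v_\mfP(d_1)>0,\qquad v_\mfP(d_2)>0,\qquad
 v_\mfP(z^{q^f}-z)\geq1,\qquad v_\mfP(t)\leq e.
\]
As also $v_\mfP(x^{-1})>0$, every term on the right of \eqref{eq:bezout} has
positive value. This is a contradiction.
\end{proof}

Theorem~\ref{thm:intro} is the case $K=\mathbb{Q}$, $\mfp=p$, $\tau=(1,1)$.

\begin{remark}\label{rem:convention}
The definition of $R_{\mfp,n}^\tau(F)$ in \cite[Section 2.2]{ADF} differs
from ours in two details. It takes a union over finitely many uniformizers
$t$, which affects neither (R1) nor (R2). It also asks that all the elements
$a,b$ occurring in one monic equation be values of the \emph{same}
$g\in\mathcal{P}_n$. Property (R2) is again unaffected.

For $e=1$, property (R1) is unaffected too. Indeed,
$\gamma(t)\in\mcO_\mfp^\times$ in this case, so every element of
$\mcO_\mfp[\gamma(F)]$ is a value on $\gamma(F)$ of a polynomial over
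$\mcO_\mfp$ without constant term. Because $\gamma(0)=0$, the sum of finitely
many such polynomials in disjoint variables takes every value of each
summand. Our proof therefore gives Theorem~\ref{thm:intro}, and
Theorem~\ref{thm:main} for $e=1$, with that definition taken literally.

For $e\geq2$, one has to let $g$ vary with the coefficient, as we did, in
order to obtain (R1), which is asserted and used in \cite{ADF}. For example,
let $K=\mathbb{Q}$, $\mfp=5$, $\tau=(2,1)$ and $F=\mathbb{Q}(i)$. All values
of $\gamma$ vanish modulo both primes $2\pm i$, so coefficients formed from a
single $g$ are all congruent to $g(0)\in\mathbb{Z}_{(5)}$ modulo both. If
$2+i$ satisfied a monic equation with such coefficients, reduction modulo
$2+i$ would give $g(0)\in5\mathbb{Z}_{(5)}$, and reduction modulo $2-i$ would
then show that $2-i$ divides $2+i$, which is false.
\end{remark}

\end{document}
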